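\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ent}{\mathsf H}

\title{\bfseries Soundness of Birthday Graphs from One Maximal Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The birthday graph of a Boolean CSP on $n$ variables records which
assignments to $\ell$ variables are compatible with one another.
For ternary CSPs of bounded occurrence and constant gap, Popa recently
showed that any $K=\binom n\ell$ of its vertices have density at most
\[
 2\exp\!\left(-c\,\frac{\ell^3}{n^2\log(en/\ell)}\right).
\]
We give a two-page proof, valid for all $2\le\ell\le n/2$.
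It chooses two vertex sets maximizing a normalized edge count and bounds
their sizes by subadditivity of entropy.  No biclique counting, mutual
information or negative association is needed.

Two appendices show that the exponent, including its logarithm, is optimal
up to a constant factor, and shorten the proof of Popa's agreement theorem.
\end{abstract}

\section{Introduction}

\paragraph{Why the selection is hard to control.}
A vertex of Manurangsi's birthday graph~\cite{Man} consists of a
\emph{view}, which is a set of $\ell$ of the $n$ variables, and Boolean
values on that view.  The $K=\binom n\ell$ restrictions of a satisfying
assignment form a clique.  For an instance far from satisfiable, one wants
every set of $K$ vertices to be sparse.  Such a set may avoid inconvenient
views and make up its size with several assignments on the others.
A soundness proof must show that this exchange is expensive.

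\paragraph{Low-density soundness: the theorem to be proved.}
Manurangsi obtained a density bound with exponent $\ell^4/n^3$ by counting
bicliques.  Popa~\cite{Popa} raised the exponent to
$\ell^3/(n^2\log(en/\ell))$.  His proof keeps the biclique count and adds an
information-theoretic analysis of the values that occur in a random
biclique.  We prove his bound directly, without either layer.

\paragraph{The mechanism: maximize first, then count.}
Inside the selected set we take a pair $(X,Y)$ with the best trade-off
between density and size.  Maximality has a strong consequence: if a value
is frequent in $Y$, then everything incompatible with it is almost absent
from $X$, and conversely.  This is enough to bound $|X||Y|$ by looking at
one or two variables at a time.

\paragraph{Scope of the results.}
The density theorem is Popa's, and our contribution is the proof.
The three types of variables and the forbidden pairs below are adapted from
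Manurangsi.  Passing to a maximizer is a familiar step in extremal graph
theory~\cite{KS,Tomon}.  Beyond elementary inequalities, the main proof
uses only subadditivity of Shannon entropy,
$\Ent(Z_1,\ldots,Z_s)\le\sum_j\Ent(Z_j)$.

\paragraph{Roadmap.}
Section~\ref{sec:def} states the theorem, Section~\ref{sec:guide} motivates
the parameters, and Section~\ref{sec:proof} is the entire proof.
Earlier work is discussed in Section~\ref{sec:related}.  The main proof does
not depend on the appendices.

\section{Model and theorem statement}\label{sec:def}

\paragraph{The source instance and its graph.}
A \emph{$(d,\varepsilon)$-instance} $\phi$ has $n$ Boolean variables and $m$
constraints.  Each constraint is an arbitrary predicate on three distinct
variables, and scopes may repeat.  Every variable lies in at least one and
at most $d$ constraints, so $m\ge n/3$.  Every assignment violates at least
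$\varepsilon m$ constraints.

A \emph{literal} is a pair $(i,s)\in[n]\times\{0,1\}$.  A \emph{pattern} is a
partial assignment, regarded as a set of literals on distinct variables.
Two patterns \emph{conflict} if their union gives both values to a variable,
or assigns the whole scope of a constraint and violates it.
The vertices of $G_{\phi,\ell}$ are the patterns of size $\ell$, and distinct
vertices are adjacent unless they conflict.  The density of a set of $k$
vertices is its number of edges divided by $\binom k2$.  Let $\rho^*(K)$ be
the largest density of a set of $K=\binom n\ell$ vertices.
Logarithms are natural.

\begin{theorem}[Low-density soundness]\label{thm:main}
For all $d\ge1$ and $0<\varepsilon\le1$ there is $c>0$ such that, for every
$(d,\varepsilon)$-instance and every integer $2\le\ell\le n/2$,
\[
 \boxed{\rho^*(K)\le
 2\exp\!\left(-c\,\frac{\ell^3}{n^2\log(en/\ell)}\right).}
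\]
\end{theorem}

This contains the bound of \cite[Theorem~2.1]{Popa}, which also assumes
$\ell\le x_0n$ for a small constant $x_0$ and
$\ell\log(en/\ell)\ge C_0\log(n+1)$.  The completeness assertion of that
theorem is immediate: no two restrictions of a satisfying assignment
conflict, so a satisfiable CSP gives a $K$-clique.

\section{Proof guide: where the exponent comes from}\label{sec:guide}

\paragraph{A loss of $x^2$ per variable.}
Put $x=\ell/n$ and $t=x/(1-x)$, and give a pattern $\sigma$ the weight
$t^{|\sigma|}$.  Then $Kt^\ell$ is roughly $(1+t)^n$.  Two sets $X,Y$ of size
$K$ therefore need a weight of $(1+t)^2$ from each variable.  A variable
supplies this much when one value is available on both sides.  If both values
are available on one side, then none is available on the other, and it
supplies only
\begin{equation}\label{eq:loss}
 1+2t=(1+t)^2(1-x^2).
\end{equation}
Two variables that cannot occur together also supply $1+2t$ each.
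The source gap forces a loss at $\Omega(n)$ variables, which suggests
$|X||Y|\le K^2e^{-\Omega(nx^2)}$.

\paragraph{The price of making conflicts rare.}
For this count to hold, the unavailable patterns need frequency at most a
small multiple of $x^4$.  Starting from density $\rho$, the maximal pair
gives them frequency $e^{-\Omega(rx)}$ and keeps
$|X||Y|\ge(\rho/2)^{r+1}K^2$, where $r$ is a free parameter.  We take $r$ of
order $\log(e/x)/x$.  The resulting exponent is $nx^2/r$, which has order
$nx^3/\log(e/x)$.

\section{Counting in a maximal pair}\label{sec:proof}

\subsection{Two elementary lemmas}

\begin{lemma}[Maximal pair]\label{lem:pair}
Let $H$ be a set of $K\ge2$ vertices of density $\rho>0$ in any graph, and
let $r\ge1$ be real.  There are nonempty, possibly overlapping sets
$X,Y\subseteq H$ with the following properties.
\begin{enumerate}
\item[(i)] $|X||Y|\ge(\rho/2)^{r+1}K^2$.
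\item[(ii)] If no edge joins $X'\subseteq X$ to $Y'\subseteq Y$, then
$a=|X'|/|X|$ and $b=|Y'|/|Y|$ satisfy $a\le4e^{-rb}$ and $b\le4e^{-ra}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E(X,Y)$ count the adjacent ordered pairs in $X\times Y$, and put
$\theta=r/(r+1)$.  Choose nonempty $X,Y\subseteq H$ maximizing
$E(X,Y)/(|X||Y|)^\theta$.  This ratio is at most $(|X||Y|)^{1/(r+1)}$.
Its value at $(H,H)$ is at least $(\rho/2)K^{2/(r+1)}$, because
$E(H,H)=\rho K(K-1)$.  This proves (i).

In the situation of (ii), maximality gives
\[
 E(X,Y)=E(X\setminus X',Y)+E(X',Y\setminus Y')
 \le\bigl[(1-a)^\theta+a^\theta(1-b)^\theta\bigr]E(X,Y).
\]
Since $(1-a)^\theta\le1-\theta a$, we get
$\theta a\le a^\theta(1-b)^\theta$.  Raising this to the power $r+1$ yields
$a\le(1+1/r)^{r+1}(1-b)^r\le4e^{-rb}$.  The other bound is symmetric.
\end{proof}

\begin{lemma}[Gibbs' inequality with an error term]\label{lem:gibbs}
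Let $(p_\sigma)$ be a probability distribution on a finite set, let
$w_\sigma>0$, and let $\mathcal S$ be a subset with
$W=\sum_{\sigma\in\mathcal S}w_\sigma\ge1$.  Then
\[
 \sum_\sigma p_\sigma\log\frac{w_\sigma}{p_\sigma}
 \le\log W+\sum_{\sigma\notin\mathcal S}2\sqrt{p_\sigma w_\sigma},
\]
where terms with $p_\sigma=0$ are zero.
\end{lemma}

\begin{proof}
Use $\log y\le y-1$.  For $\sigma\in\mathcal S$, the choice
$y=w_\sigma/(Wp_\sigma)$ bounds the term on the left by
$p_\sigma\log W+w_\sigma/W-p_\sigma$.  For $\sigma\notin\mathcal S$, the
choice $y=\sqrt{w_\sigma/p_\sigma}$ bounds it by
$2\sqrt{p_\sigma w_\sigma}-p_\sigma$.  Sum over $\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a set $H$ of $K$ vertices with density $\rho>0$.  Put
\[
 x=\frac\ell n,\qquad t=\frac x{1-x}\in[x,1],\qquad
 \gamma=\frac\varepsilon{3d},\qquad \eta=\frac{\gamma x^2}{24},\qquad
 r=\frac{600}x\log\frac4{\eta^2},
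\]
and let the two \emph{sides} $X,Y$ be given by Lemma~\ref{lem:pair}.
A pattern is \emph{heavy} on a side if at least an $x/600$ fraction of that
side contains it, and \emph{rare} if at most an $\eta^2$ fraction does.
It cannot be both, since $\eta^2<x/600$.  Vertices containing conflicting
patterns are nonadjacent, so part (ii) of the lemma gives:
\begin{equation}\label{eq:rule}
 \boxed{\text{If $\tau$ is heavy on one side and $\sigma$ conflicts with
 $\tau$, then $\sigma$ is rare on the other side.}}
\end{equation}

\paragraph{Step 1: split the count into blocks.}
Let $U$ be uniform in $X$.  For $B\subseteq[n]$, let $U_B$ be the part of $U$
on $B$, write $p_\sigma=\Pr[U_B=\sigma]$, and set
\[
 F_X(B)=\Ent(U_B)+\mathbb E|U_B|\cdot\log t
       =\sum_\sigma p_\sigma\log\frac{t^{|\sigma|}}{p_\sigma}.
\]
Define $F_Y$ in the same way and let $F=F_X+F_Y$.  We have $\Ent(U)=\log|X|$
and $|U|=\ell$.  For any partition of $[n]$ into blocks, subadditivity
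therefore gives
\begin{equation}\label{eq:sub}
 \log\bigl(|X||Y|\,t^{2\ell}\bigr)\le\sum_BF(B).
\end{equation}
Suppose that $k$ literals on $B$ are heavy in $X$.  Let $\mathcal S$ consist
of the empty pattern and these $k$ one-literal patterns.
By Lemma~\ref{lem:gibbs},
\begin{equation}\label{eq:block}
 F_X(B)\le\log(1+kt)
 +\sum_{\sigma\notin\mathcal S}2\sqrt{p_\sigma t^{|\sigma|}}.
\end{equation}
A rare pattern contributes at most $2\eta$ to the last sum.
The same holds for $Y$.

\paragraph{Step 2: single variables.}
Suppose that $k$ literals of the variable $i$ are heavy in $X$ and $k'$ are
heavy in $Y$.  The four choices of a literal and a side form two couples:
\[
 \{(i,0)\text{ in }X,\ (i,1)\text{ in }Y\},\qquad
 \{(i,1)\text{ in }X,\ (i,0)\text{ in }Y\}.
\]
By \eqref{eq:rule}, if one member of a couple is heavy, the other is rare.
Hence $k+k'\le2$, and when equality holds the two remaining choices are rare.
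Apply \eqref{eq:block} on both sides.
\begin{itemize}
\item If $k=k'=1$, the same literal is heavy on both sides.  Call $i$
\emph{good}.  Here
\[
 F(\{i\})\le2\log(1+t)+4\eta.
\]
\item If $\{k,k'\}=\{0,2\}$, then $F(\{i\})\le\log(1+2t)+4\eta$.
\item If $k+k'\le1$, there are at most four error terms, each at most
$2\sqrt{xt/600}\le t/12$.  Since
$\log\frac{1+2t}{1+t}\ge\frac t{1+2t}\ge\frac t3$, we get
\[
 F(\{i\})\le\log(1+t)+t/3\le\log(1+2t).
\]
\end{itemize}

\paragraph{Step 3: forbidden pairs.}
Let $g$ be a complete assignment giving every good variable its heavy value.
Call $\{i,j\}$ \emph{forbidden} if $g$ violates a constraint whose scope
$\{i,j,h\}$ consists of good variables.  The pattern
$\{(i,g(i)),(j,g(j))\}$ then conflicts with $(h,g(h))$, so it is rare on both
sides by \eqref{eq:rule}.  So is every pattern that disagrees with $g$ at $i$
or $j$.  Thus, of the nine patterns on $\{i,j\}$, the six outside
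$\mathcal S$ are rare.  By \eqref{eq:block},
\[
 F(\{i,j\})\le2\log(1+2t)+24\eta.
\]

\paragraph{Step 4: add the blocks.}
Partition $[n]$ into a maximal family of disjoint forbidden pairs and the
remaining singletons.  Let $D$ be the set of variables that are paired or
not good.  Every constraint violated by $g$ meets $D$, since otherwise it
would supply another pair.  Hence $|D|\ge\varepsilon m/d\ge\gamma n$.
By \eqref{eq:sub}, Steps 2 and 3, and the identity \eqref{eq:loss},
\begin{align*}
 \log\bigl(|X||Y|\,t^{2\ell}\bigr)
 &\le2(n-|D|)\log(1+t)+|D|\log(1+2t)+12\eta n\\
 &\le2n\log(1+t)-\gamma nx^2/2.
\end{align*}
As $t=\ell/(n-\ell)$, the largest term in the binomial expansion of $(1+t)^n$
is $Kt^\ell$.  So $(1+t)^n\le(n+1)Kt^\ell$, and Lemma~\ref{lem:pair}(i) gives
\begin{equation}\label{eq:final}
 \boxed{(\rho/2)^{r+1}\le\frac{|X||Y|}{K^2}\le(n+1)^2e^{-\gamma nx^2/2}.}
\end{equation}

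It remains to name $c$.  The choice of $r$ gives $r+1\le C\log(e/x)/x$ with
$C=1201\log(48/\gamma)$.  Put $M=(24/\gamma)^{3/2}$ and
$c=\min\{\gamma/(4C),(\log2)/M\}$.  If $nx^3<M$, the claimed bound is at
least $1$.  Otherwise
\[
 \frac\gamma4nx^2=\frac\gamma4n^{1/3}(nx^3)^{2/3}\ge6n^{1/3}\ge2\log(n+1),
\]
and \eqref{eq:final} yields
\[
 \rho\le2\exp\!\left(-\frac{\gamma nx^2}{4(r+1)}\right)
 \le2\exp\!\left(-c\,\frac{nx^3}{\log(e/x)}\right).
\]
This is the theorem, since $nx^3=\ell^3/n^2$.\qed

\section{Comparison with prior work}\label{sec:related}

\paragraph{The two biclique proofs.}
Manurangsi~\cite{Man} converts density into many labelled bicliques by Alon's
lemma~\cite{Alon}.  He groups them by their \emph{flattening}, the pair of
sets of literals used on the two sides, and takes a union bound.  The cases
of Step 2 are frequency versions of his good, bad and terrible variables.
The idea that a violated constraint forbids a pair is also his.

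Popa~\cite{Popa} gives the only earlier proof of the cubic exponent that we
know.  It assigns an energy to each flattening and counts the bicliques with
that flattening, using pair avoidance and negative association.  It then
encodes a random flattening in three stages, and charges the code to the
energy and to the mutual information between the sides.  The scale
$\log(e/x)/x$ of our parameter $r$ is the size of his bicliques.

Here the heavy literals are determined by one fixed pair $(X,Y)$.  There is
no family of flattenings to enumerate or encode, so the difficulty that
Popa's method overcomes does not arise.  The count for a fixed flattening is
also replaced: the one inequality \eqref{eq:block} covers all three
obstructions.

\paragraph{Maximal subgraphs and entropy.}
Lemma~\ref{lem:pair} is a two-sided version of the maximality argument of
Koml\'os and Szemer\'edi~\cite{KS}, in the power-law form used by
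Tomon~\cite{Tomon}.  Peng, R\"odl and Ruci\'nski~\cite{PRR} study the related
problem of finding one large pair with no large sparse subpair.
Lemma~\ref{lem:gibbs} is a small variation on the textbook proof of Gibbs'
inequality.  Braverman, Ko, Rubinstein and Weinstein~\cite{BKRW} already
analyzed the entropy of a random selected vertex, variable by variable, for
a similar graph.

\section{Discussion and open problems}

The logarithm enters our proof at one point, where $e^{-\Omega(rx)}$ has to
fall below a power of $x$.  Appendix~\ref{sec:sharp} shows that no proof can
remove it.  The best dependence of $c$ on $d$ and $\varepsilon$ remains open.
Our argument also does not answer Popa's question about view sizes between
$\sqrt n$ and $n^{2/3}(\log n)^{1/3}$, where one seeks an additive bound on
$1-\rho^*(K)$.

\appendix
\section{A construction matching the exponent}\label{sec:sharp}

\begin{proposition}[The logarithm is necessary]
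For every $(d,\varepsilon)$-instance and every integer $\ell$ with
$(4n)^{1/3}\le\ell\le n/(32d)^2$,
\[
 \rho^*(K)\ge\frac14\exp\!\left(-512d\,\frac{\ell^3}{n^2\log(n/\ell)}\right).
\]
\end{proposition}

\begin{proof}
Put $x=\ell/n$.  Call a set of variables \emph{scattered} if no two of them
share a constraint.  The union of two scattered views contains no scope.
A scattered set of size $j<\ell$ has at least $n-(2d+1)j$ scattered
extensions by one variable.  This number is at least $(1-4dx)(n-j)$, so there
are at least $(1-4dx)^\ell K\ge e^{-8dx\ell}K$ scattered views.  It is also at
least $n/2$.  List a uniform scattered view in random order and condition on
all entries but the last.  The last entry equals a given variable with
probability at most $2/n$, so the view contains that variable with
probability at most $2x$.

Let $k=\lceil16dx\ell/\log(1/x)\rceil$.  The assumptions on $\ell$ give
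$k\le1+16dx\ell\le\ell\sqrt x\le\ell/2$.  Let $Z$ consist of the vertices with
a scattered view and exactly $k$ ones.  Since
$\binom\ell k\ge(\ell/k)^k\ge x^{-k/2}\ge e^{8dx\ell}$, we have $|Z|\ge K$.

Draw two independent uniform vertices of $Z$, with views $S,T$.  By Markov's
inequality, $|S\cap T|\le4x\ell$ with probability at least $1/2$.  Such views
are distinct.  Given them, both vertices vanish on $S\cap T$, and so are
adjacent, with probability at least $(1-8x)^{2k}\ge e^{-32xk}$.  The density
of $Z$ is therefore at least
\[
 \tfrac12e^{-32xk}\ge
 \tfrac12e^{-32x}\exp\bigl(-512dx^2\ell/\log(1/x)\bigr).
\]
Finally, $e^{-32x}\ge1/2$, and the expected density of a uniform $K$-subset
of $Z$ equals the density of $Z$.
\end{proof}

\section{A short proof of agreement stability}\label{sec:agree}

Popa's companion result \cite[Theorem~2.3]{Popa} is the following statement
with constant $34$.  We keep his decoder and his use of Maclaurin's
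inequality, and replace the relative-entropy lemmas by one application of
Jensen's inequality.  Maclaurin's inequality says that, for positive
$w_1,\ldots,w_n$, the average of $\prod_{i\in S}w_i$ over all $\ell$-sets $S$
is at most $(\frac1n\sum_iw_i)^\ell$.

\begin{theorem}[Agreement stability]
Let $1\le\ell\le n$ and let $H$ be a set of $K=\binom n\ell$ patterns of size
$\ell$.  Let $q$ be the probability that two independent uniform members of
$H$ give opposite values to some variable.  Then some complete assignment has
all but $32(n/\ell)qK$ of its $K$ restrictions in $H$.
\end{theorem}

\begin{proof}
Put $x=\ell/n$ and let $z_i$ be the fraction of $H$ that assigns $i$.  Set
$L=\{i:z_i<x/8\}$ and $y=\sum_{i\in L}z_i\le x|L|/8$.  Let $g$ give each
variable a majority value.  Let $H'$ consist of the members of $H$ that agree
with $g$ outside $L$, and write $|H'|=(1-\delta)K$.  Each member of
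$H\setminus H'$ disagrees with at least an $x/16$ fraction of $H$, so
$\delta\le16q/x$.  It suffices to show that at most $2\delta K$ restrictions
of $g$ are missing from $H$, and we may assume $\delta\le1/2$.

Members of $H'$ that avoid $L$ are restrictions of $g$, so at most
$(\delta+y)K$ restrictions are missing.  Write $S_u$ for the view of $u$.
The average of $|S_u\cap L|$ over $H'$ is at most $2y$, and a view $S$ carries
at most $2^{|S\cap L|}$ members of $H'$.  The inequalities of Jensen and
Maclaurin give
\[
 (1-\delta)8^{-2y}
 \le\frac1K\sum_{u\in H'}8^{-|S_u\cap L|}
 \le\frac1K\sum_{|S|=\ell}4^{-|S\cap L|}
 \le\left(1-\frac{3|L|}{4n}\right)^{\ell}\le e^{-6y}.
\]
Since $e^6>256$ and $\delta\le1/2$, we obtain
$4^{-\delta}\le1-\delta\le4^{-y}$.  Hence $y\le\delta$.
\end{proof}

\end{document}
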